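# A short proof of Davis's theorem on the $v_1$-periodic 2-exponents of $SU(2^e)$ and $SU(2^e+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis determined the largest 2-primary $v_1$-periodic homotopy groups of $SU(2^e)$ and $SU(2^e+1)$ by proving a theorem on the divisibility of partial Stirling numbers. We give a short, self-contained proof of that theorem. Both of its parts are read off from one congruence for one finite difference. The same congruence gives closed formulas for the exponents $\mathbf e(k,2^e)$ and $\mathbf e(k,2^e+1)$ for every $k$.

## 1. Introduction

Let $\nu$ be the 2-adic valuation, with $\nu(0)=\infty$. For $k\in\mathbb Z$ put
$$T_j(k)=\sum_{i\ \mathrm{odd}}\binom ji i^k,\qquad \mathbf e(k,n)=\min_{j\ge n}\nu(T_j(k)).$$
Bendersky and Davis [1] expressed the groups $v_1^{-1}\pi_{2k}(SU(n))$ in terms of $\mathbf e(k,n)$. Davis and Sun [7] proved that $\mathbf e(n-1,n)\ge n-1+\nu(\lfloor n/2\rfloor!)$. Davis then proved the following theorem, settling a conjecture from [4].

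**Theorem 1** (Davis [6]). *Let $k\in\mathbb Z$.*

*(a) If $e\ge3$, then $\mathbf e(k,2^e)\le 2^e+2^{e-1}-1$, with equality if and only if*
$$k\equiv 2^e-1 \pmod{2^{2^{e-1}+e-1}}.$$

*(b) If $e\ge2$, then $\mathbf e(k,2^e+1)\le 2^e+2^{e-1}$, with equality if and only if*
$$k\equiv 2^e+2^{2^{e-1}+e-1}\pmod{2^{2^{e-1}+e}}.$$

### The previous proof

The only earlier proof I know is that of [6]. It rests on Theorem 1.1 of the companion paper [5], which locates the 2-adic zeros of $T_{2^e+1}$ and $T_{2^e+2}$. That theorem in turn uses:

- an inequality from [7];
- further estimates for $\sum_i\binom n{2i+1}i^k$, proved with a new family of polynomials;
- congruences of Chan and Manna [2] for Stirling numbers modulo 4;
- a characterization [3] of the functions $x\mapsto\nu(x-x_0)$.

The argument in [6] then estimates $T_j(k)$ for all $j\ge 2^e$ and makes a separate case analysis for each of (a) and (b).

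### What is new

The proof in Sections 2–4 uses none of these results. It has three simplifications.

1. The family of all $T_j(k)$ with $j\ge2^e$ is replaced by one function, a difference of order $2^e$. No estimate uniform in $j$ is needed.
2. Since that order is a power of 2, the necessary divisibility follows by repeatedly squaring an operator.
3. The product rule expresses part (b) through the same function as part (a), so the two parts are proved together.

I keep two ideas from [5, 6, 7]. For small $k$, the sum over odd integers is exchanged for a sum over even integers. Then $k$ is moved by multiples of $2^{e-1}$ using the binomial expansion.

A few more lines give all the values of $\mathbf e$ for these $n$, and not just the largest. I have not found the resulting formulas in the literature. Write $[P]=1$ if the statement $P$ is true and $[P]=0$ otherwise.

**Theorem 2.** *Let $e\ge2$ and $m=2^{e-1}$. Write $k=m+d+mt$ with $0\le d<m$ and $t\in\mathbb Z$, and put $t_0=2^m\,[d=m-1]$. Then*
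$$\begin{aligned}
\mathbf e(k,2^e)&=2^e-1+\min\{\nu(t),\ d+[d>m/2]\},\\
\mathbf e(k+1,2^e+1)&=2^e-1+\min\{\nu(t-t_0),\ d+1+[d\ge m/2]\}.
\end{aligned}$$

### Notation

Throughout, $m=2^{e-1}\ge2$ and $c=2^m m!$, so that $\nu(c)=2m-1$. Divisibility, parity and congruences refer to the ring $\mathbb Z_2$ of 2-adic integers. On functions $g:\mathbb Z\to\mathbb Q_2$ we use the shift $Eg(x)=g(x+1)$ and the difference $\Delta=E-1$. The complete symmetric polynomials $h_d$ are defined by
$$\sum_{d\ge0}h_d(x_0,\dots,x_r)z^d=\prod_{i=0}^r(1-x_iz)^{-1},$$
with $h_d=0$ for $d<0$. We take $0^0=1$.

## 2. Reduction to one function

For $k\in\mathbb Z$ and $j\ge0$ let
$$f_k(x)=\begin{cases}x^k&x\text{ odd},\\0&x\text{ even},\end{cases}\qquad
w_j(x)=\begin{cases}0&x\text{ odd},\\x^j&x\text{ even},\end{cases}$$
and put
$$F_k=c^{-1}\Delta^{2m}f_k,\qquad W_j=c^{-1}\Delta^{2m}w_j.$$

We have $\Delta^jf_k(0)=\pm T_j(k)$. For any function $g$, the values $g(0),g(1),\dots$ and the differences $g(0),\Delta g(0),\Delta^2g(0),\dots$ are integer linear combinations of each other. Taking $g=\Delta^nf_k$ gives
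$$\mathbf e(k,n)=\min_{x\ge0}\nu(\Delta^nf_k(x)).$$
Since $f_{k+1}(x)=xf_k(x)$, induction on $n$ gives the product rule
$$\Delta^{n+1}f_{k+1}(x)=(x+n+1)\,\Delta^nf_k(x+1)-x\,\Delta^nf_k(x).$$
Hence
$$a(k):=\mathbf e(k,2m)-(2m-1)=\min_{x\ge0}\nu(F_k(x)),\tag{1}$$
$$b(k):=\mathbf e(k+1,2m+1)-(2m-1)=\min_{x\ge1}\nu\big((x+2m)F_k(x)-(x-1)F_k(x-1)\big).\tag{2}$$
For $0<x<2m$ we have $\nu(x+2m)=\nu(x)$. So (2) and induction on $x$ give
$$b(k)\le\nu(xF_k(x))\qquad(0\le x<2m).\tag{3}$$

## 3. Three lemmas

**Lemma 1.** *Every $W_j$ takes its values in $\mathbb Z_2$. For $d\ge0$ and $y\in\mathbb Z$, modulo $2^{d+2}$,*
$$\begin{aligned}
W_{m+d}(2y)&\equiv2^d\,h_d(y,y+1,\dots,y+m),\\
W_{m+d}(2y-1)&\equiv2^{d+1}h_{d+1}(y,y+1,\dots,y+m-1).
\end{aligned}$$

*Proof.* Put $D=E^2-1$ and $\gamma_r=D^r/(2^rr!)$. The $\mathbb Z_2$-span $R$ of the $\gamma_r$ is a subring of the polynomial ring $\mathbb Q_2[D]$, because $\gamma_r\gamma_s=\binom{r+s}r\gamma_{r+s}$.

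For even $n$, write $(E\pm1)^n=A_n\pm EB_n$ with $A_n,B_n\in\mathbb Z[E^2]=\mathbb Z[D]$. Then $A_n^2-E^2B_n^2=D^n$, and squaring gives the Chebyshev doubling formulas
$$A_{2n}=2A_n^2-D^n,\qquad B_{2n}=2A_nB_n.$$
We have $A_2=2+2\gamma_1$ and $B_2=2$. When $n$ is a power of 2, we also have $D^n=2^nn!\,\gamma_n\in2^{2n-1}R$. By induction, $A_n,B_n\in2^{n-1}R$ for $n=2,4,8,\dots$. In particular $A_{2m},B_{2m}\in cR$.

The leading terms are $A_{2m}=D^m+2m^2D^{m-1}+\cdots$ and $B_{2m}=2mD^{m-1}+\cdots$. Therefore
$$c^{-1}\Delta^{2m}=(\gamma_m+m\gamma_{m-1}+\rho)-E(\gamma_{m-1}+\rho'),\tag{4}$$
where $\rho$ and $\rho'$ are $\mathbb Z_2$-linear combinations of $\gamma_0,\dots,\gamma_{m-2}$.

The operator $\gamma_r$ is a divided difference, and it sends $x^j$ to $h_{j-r}(x,x+2,\dots,x+2r)$. This classical formula is the coefficient of $z^j$ in
$$\gamma_r\frac1{1-xz}=\frac{z^r}{\prod_{i=0}^r(1-(x+2i)z)},$$
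which is immediate by induction on $r$. Thus $\gamma_rw_j$ vanishes at odd integers, and
$$\gamma_rw_j(2y)=2^{j-r}h_{j-r}(y,\dots,y+r)\in\mathbb Z.$$
Now apply (4) to $w_j$. All the values are in $\mathbb Z_2$. For $j=m+d$, the terms $m\gamma_{m-1}$, $\rho$ and $E\rho'$ contribute multiples of $2^{d+2}$, and the other two terms give the stated congruences. ∎

**Lemma 2.** *For all integers $k,t,x$ we have $F_{k+mt}(x)\equiv F_k(x)+tx\pmod{2t}$.*

*Proof.* The binomial series, which converges 2-adically, gives $f_k(x)=\sum_{j\ge0}\binom kjw_j(x-1)$. Hence $F_k(x)=\sum_{j\ge0}\binom kjW_j(x-1)$. By Vandermonde's identity and $\binom{mt}l=\frac{mt}l\binom{mt-1}{l-1}$,
$$F_{k+mt}(x)-F_k(x)=t\sum_{j\ge1}\sum_{l=1}^j\binom{mt-1}{l-1}\binom k{j-l}\,\frac ml\,W_j(x-1).$$

The number $\frac mlW_j(x-1)$ is even unless $l=j=m$. Indeed, if $l<m$, then $m/l$ is even. If $j=m+d$ with $d\ge1$, then $2^d$ divides $W_j(x-1)$ by Lemma 1, and $2^dm/l$ is even because $l\le m+d<2^dm$.

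In the term $l=j=m$, the factor $\binom{mt-1}{m-1}=\prod_{0<i<m}\frac{mt-i}i$ is odd, and $W_m(x-1)\equiv x\pmod 2$ by Lemma 1. So the double sum is congruent to $x$ modulo 2. ∎

**Lemma 3.**

*(i) For odd $x$ we have $\nu(W_{2m-1}(x))=m$. For even $x$ we have $\nu(W_{2m-1}(x))\ge m$, except that this valuation is $1$ when $m=2$ and $4\mid x$.*

*(ii) For each $d$ with $0\le d<m$, there is an even $\xi$ with $0<\xi<2m$ and $\nu(\xi\,W_{m+d}(\xi))\le d+2$.*

*Proof.* (i) Half of any $m$ consecutive integers are odd, so
$$\prod_{i=0}^{m-1}(1-(y+i)z)\equiv(1-z)^{m/2}\equiv1-z^{m/2}\pmod2.$$
For $0\le d<m$ it follows that, modulo 2,
$$h_{d+1}(y,\dots,y+m-1)\equiv[\,m/2\text{ divides }d+1\,],\tag{5}$$
$$h_d(y,\dots,y+m)\equiv\begin{cases}y^d&d<m/2,\\ y^d+y^{d-m/2}&d\ge m/2.\end{cases}\tag{6}$$
Take $d=m-1$. Then (5) is odd, and (6) is even unless $m=2$ and $y$ is even. Now apply Lemma 1.

(ii) By Lemma 1, $\xi=2$ works whenever $4\nmid h_d(1,\dots,m+1)$.

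Suppose $m\ge8$ and put $q=m/4$, which is even. Then
$$\prod_{i=1}^m(1-iz)\equiv\big((1-z)(1-2z)(1+z)\big)^q\equiv(1-z^2)^q\equiv(1-z^q)^2\pmod4.$$
The last step comes from squaring $(1-z^2)^{q/2}\equiv1-z^q\pmod2$. So $h_d(1,\dots,m+1)$ is congruent modulo 4 to the coefficient of $z^d$ in
$$(1-z)^{-1}(1+2z^q+3z^{2q}+4z^{3q}+\cdots).$$
Since $d<4q$, that coefficient is $1$, $3$, $6$ or $10$, and none of these is divisible by 4.

The numbers $h_d(1,\dots,m+1)$ with $0\le d<m$ are $1,6$ for $m=2$, and $1,15,140,1050$ for $m=4$. This leaves only $(m,d)=(4,2)$. There $\xi=4$ works, because $h_2(2,3,4,5,6)=245$ is odd. ∎

## 4. Proof of Theorem 1

Write $k=m+d+mt$ with $0\le d<m$. In the notation of (1) and (2), part (a) for $k$ and part (b) for $k+1$ read as follows.

- (a) If $m\ge4$, then $a(k)\le m$, with equality if and only if $d=m-1$ and $\nu(t)\ge m$.
- (b) If $m\ge2$, then $b(k)\le m+1$, with equality if and only if $d=m-1$ and $\nu(t)=m$.

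The function $f_{m+d}+w_{m+d}$ is a polynomial of degree less than $2m$, so $F_{m+d}=-W_{m+d}$. Lemma 2 therefore gives the key congruence
$$F_k(x)\equiv tx-W_{m+d}(x)\pmod{2t}.\tag{7}$$

**The upper bounds.** Suppose $\nu(t)\le d$. Then $2t$ divides $W_{m+d}(1)$ by Lemma 1, so $\nu(F_k(1))=\nu(t)$. By (1) and (3),
$$a(k),\,b(k)\le\nu(t)<m.\tag{8}$$

Suppose instead that $\nu(t)>d$, and take $\xi$ from Lemma 3(ii). Since $\xi$ is even, $F_k(\xi)\equiv-W_{m+d}(\xi)\not\equiv0\pmod{2^{d+2}}$. So these two numbers have the same valuation. By (1) and (3),
$$a(k)\le d+1,\qquad b(k)\le d+2.\tag{9}$$

This proves both upper bounds. It also shows that equality in either one requires $d=m-1$ and $\nu(t)\ge m$.

**Equality.** Assume $d=m-1$ and $\nu(t)\ge m$. By (7) and Lemma 3(i), modulo $2^{m+1}$,
$$F_k(x)\equiv\begin{cases}t-2^m&x\text{ odd},\\-W_{2m-1}(x)&x\text{ even}.\end{cases}$$

If $m\ge4$, all these values are divisible by $2^m$, so $a(k)=m$. This proves (a).

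If $\nu(t)>m$, then $b(k)\le\nu(F_k(1))=m$. If $\nu(t)=m$, then Lemma 3(i) shows that $2^{m+1}$ divides both $xF_k(x)$ and $2mF_k(x)$ for every $x$. This includes the exceptional case $m=2$, $4\mid x$, where $F_k(x)$ is even and 4 divides both $x$ and $2m$. Hence $b(k)=m+1$ by (2) and (9). This proves (b). ∎

## 5. Proof of Theorem 2

Keep the notation of Section 4. If $\nu(t)\le d$, then $t$ divides every $F_k(x)$ by (7) and Lemma 1. With (8) this gives $a(k)=b(k)=\nu(t)=\nu(t-t_0)$, as required.

Now let $\nu(t)>d$, so that also $\nu(t-t_0)>d$. By (7) and Lemma 1, $\nu(F_k(x))\ge d$ for all $x$. Equality holds exactly when $x=2y$ and $h_d(y,\dots,y+m)$ is odd. By (6), this happens

- at $x=2$, if $d<m/2$;
- exactly at the multiples of 4, if $d=m/2$;
- nowhere, if $d>m/2$.

With (9), this gives $a(k)=d+[d>m/2]$.

Next, $2^{d+1}$ divides $xF_k(x)$ and $2^{d+2}$ divides $2mF_k(x)$ for all $x$. By (2) and (9), $b(k)$ is $d+1$ or $d+2$. It is $d+2$ exactly when $2^{d+2}$ divides $xF_k(x)$ for all $x\ge0$.

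If $d<m/2$, this condition fails at $x=2$, so $b(k)=d+1$. If $d\ge m/2$, it holds for all even $x$. For odd $x$, Lemma 1, (5) and (7) then give $F_k(x)\equiv t-t_0\pmod{2^{d+2}}$. So in this case $b(k)=\min\{\nu(t-t_0),d+2\}$. ∎

**Remark.** The case $(m,d)=(4,2)$ in Lemma 3(ii) does need separate treatment. We have
$$T_9(7)=2^{13}\cdot5427,\qquad T_{10}(7)=2^{12}\cdot40675.$$
So the strict inequality $\mathbf e(7,9)<12$ asserted by Theorem 1(b) cannot be seen from $T_9$ and $T_{10}$ alone. Theorem 1.1 of [5], as quoted and used in the arXiv version of [6], would give $\nu(T_{10}(7))=11$, and needs a correction at this point. Theorem 1 itself is unaffected, and Theorem 2 gives $\mathbf e(7,9)=11$.
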